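# A Necessary and Sufficient Condition for Synchronization of Frequency Modulated Multi-Agent Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a frequency modulated multi-agent system, an agent reveals its state only through the instantaneous frequency of a nonlinear carrier. Synchronization of such systems has been established semi-globally, under a small gain condition that ties the agent model to the network. This paper removes that condition and determines exactly when the problem is solvable: the agents must be stabilizable and detectable, and the graph must contain a spanning tree. One controller, designed from the agent model alone, then gives global exponential synchronization on every such graph. It needs no common clock, no agent labels, and no exchange of controller states, and it covers non-minimum phase and exponentially unstable agents. We also prove that identical linear time-invariant controllers cannot achieve this, even on a ring of four agents without modulation.

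## I. Introduction

Many networks carry information in the frequency of a signal. Neurons encode motor commands in firing rates, and radio links use frequency modulation (FM) to resist interference. Coordinating a multi-agent system (MAS) over such links is difficult because the variable to be synchronized is never seen by the neighbors.

Chen [1] formulated the synchronization problem for frequency modulated MASs and gave its first solution. Each agent runs a nonlinear observer for every neighbor and feeds the estimates to a static consensus law. An observer does not know the neighbor's input, so observation errors and consensus errors drive each other. Theorem V.1 of [1] closes this loop by a small gain condition. The theorem is semi-global, its gains depend on the graph, and it uses known upper and lower bounds on the carriers. Section VI shows that its small gain condition fails even for two double integrators. We know of no later result that removes this condition.

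The unknown input is also an obstacle without modulation. Stabilizability and detectability suffice when agents may exchange controller states [2], but not under static output coupling [3]. The low gain design of [4] avoids the exchange, but it excludes exponentially unstable agents and uses spectral information about the graph. The recent graph-independent design of [5] also treats disturbances. When controller states are not exchanged, it requires left-invertible, minimum phase agents of relative degree one. The protocols in [3]–[5] use a weighted sum of relative outputs, whereas here, as in [1], each neighbor's signal is received separately.

The main contribution of this paper is a complete solvability theorem. Frequency modulated agents can be synchronized, without being disturbed once they agree, if and only if they are stabilizable and detectable and the graph contains a spanning tree. The sufficiency part is global and exponential, and the same controller serves all graphs and all network sizes. The theorem includes unmodulated output coupling as a special case.

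Several ingredients are known. We use a dead-beat least squares observer in the manner of Karafyllis and Jiang [6], an act-and-wait schedule [7], and finite-horizon steering between consensus steps as in [8]. We also use asynchronous averaging [9], [10] and the MinMax principle of Charron-Bost and Moran [11]. Two further devices let these work together without a common clock. The first is a three-window rule that recovers an exact state of a neighbor whose schedule is unknown. The second is a time-shift invariant ordering of the unstable motions.

Section II states the problem. Section III constructs the observer, and Section IV analyzes the consensus iterations. Section V proves the main theorem. Section VI gives examples and the limitation of linear controllers, and Section VII concludes.

## II. Problem Formulation

We study the agents of [1],

$$
\begin{aligned}
\dot\sigma_i&=S\sigma_i+B\chi_i,\qquad \omega_i=E\sigma_i+\omega_c,\\
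\dot x_i&=f(x_i)\omega_i+f_o(x_i),\qquad i\in\mathcal V=\{1,\dots,n\}.
\end{aligned}\tag{1}
$$

Here $\sigma_i\in\mathbb R^p$ is the state, $\chi_i$ the input, $\omega_i\in\mathbb R$ the frequency, and $x_i\in\mathbb R^q$ the carrier. The functions $f$ and $f_o$ are continuously differentiable.

Agent $i$ knows $\sigma_i$ and $x_i$, and it receives $x_j$ for each $j$ in a set $\mathcal N_i\subset\mathcal V\setminus\{i\}$. Nothing else is transmitted. A *root* is an agent from which every agent can be reached along the links $j\to i$, $j\in\mathcal N_i$. The set of roots is denoted by $\mathcal R$. Every neighbor of a root is a root.

**Assumption 1.** For the initial carriers under consideration and every continuous $\omega_i(\cdot)$, the carrier $x_i$ exists on $[0,\infty)$, and $f(x_i(t))$ does not vanish identically on any open interval.

**Assumption 2.** The graph contains a spanning tree, that is, $\mathcal R\neq\emptyset$.

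**Assumption 3.** $(S,B)$ is stabilizable and $(E,S)$ is detectable.

Controllers are called *admissible* if each $\chi_i(t)$ is determined by the signals available to agent $i$ up to time $t$, and the closed-loop solution is unique. They may be nonlinear, time-varying, and different for different agents. The problem is to find admissible controllers with two properties.

- **(P1)** For all initial states, $\sigma_i(t)-\sigma_j(t)\to0$ for all $i,j\in\mathcal V$.
- **(P2)** If $\sigma_1(0)=\dots=\sigma_n(0)$, then $\chi_i\equiv0$ for all $i$.

Property (P1) is the objective of [1]. Property (P2) excludes the trivial solution in which each agent stabilizes its own state and the message disappears. If $S$ is Hurwitz, then $\chi_i=0$ solves the problem, so we suppose that it is not.

Choose real coordinates in which

$$S=\operatorname{diag}(S_+,S_0,S_-),\qquad \sigma_i=\operatorname{col}(\sigma_i^+,\sigma_i^0,\sigma_i^-),$$

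where the eigenvalues of the three blocks have positive, zero, and negative real parts, respectively. Some blocks may be absent. Put

$$\xi_i=\Pi\sigma_i:=\operatorname{col}(\sigma_i^+,\sigma_i^0),\qquad S_a=\operatorname{diag}(S_+,S_0),\qquad B_a=\Pi B.$$

Then $\dot\xi_i=S_a\xi_i+B_a\chi_i$. Under Assumption 3, the pair $(S_a,B_a)$ is controllable, and the unobservable subspace $\mathcal U$ of $(E,S)$ lies in $\ker\Pi$.

Fix any $h>0$ and let $T=6h$. Agent $i$ switches its controller on at an arbitrary time $t_i\ge0$, unknown to the other agents. Write $\bar t=\max_i t_i$. The $k$th *frame* of agent $i$ starts at $s=t_i+(k-1)T$ and contains

- three *windows* $(a_\ell,a_\ell+h)$, where $a_\ell=s+2(\ell-1)h$ and $\ell=1,2,3$;
- a *decision time* $d=s+5h$;
- an *action interval* $(d,d+h)$.

The input $\chi_i$ is zero outside the action intervals of agent $i$.

For the analysis, define $z_i(t)=e^{-S_at}\xi_i(t)$, which is constant whenever $\chi_i=0$. The *held value* $\bar z_i(t)$ equals $z_i(d)$ on each action interval $(d,d+h)$ and equals $z_i(t)$ elsewhere. It is piecewise constant and can jump only at the times $t_i+kT$, $k\ge1$.

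The design has three steps.

*Step 1 (Observer design):* Recover from the three windows an exact recent held value of each neighbor.

*Step 2 (Asynchronous consensus):* Compute a target from these values by a rule that leads to agreement on every graph with a spanning tree.

*Step 3 (Steering):* Reach the target exactly during the action interval.

Three difficulties arise. (i) A neighbor may act during a window, and the estimate from that window can then be arbitrarily wrong. (ii) The agents share no time origin, so they cannot compute $z_i$ and must use rules that commute with $e^{S_at}$. (iii) Averaging becomes slower as the network grows, so it cannot offset exponential instability on all graphs.

## III. Design of a Frequency Observer

We first treat one carrier on one window $(a,a+h)$ and drop the agent index. Define

$$
\begin{aligned}
\Phi(t)&=\int_a^t f(x(r))Ee^{S(r-a)}\,dr,\\
\psi(t)&=x(t)-x(a)-\int_a^t\big[f(x(r))\omega_c+f_o(x(r))\big]\,dr,\\
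G&=\int_a^{a+h}\Phi^{\mathsf T}\Phi\,dt,\qquad g=\int_a^{a+h}\Phi^{\mathsf T}\psi\,dt .
\end{aligned}\tag{2}
$$

These quantities are generated from $x$ by integrators that are reset at time $a$. No derivative of $x$ is used. Let $G^\dagger$ be the Moore–Penrose inverse of $G$.

**Lemma 3.1.** *Under Assumptions 1 and 3, if $\chi=0$ on $(a,a+h)$, then $\Pi G^\dagger g=\xi(a)$.*

*Proof:* On the window, $\omega(t)=Ee^{S(t-a)}\sigma(a)+\omega_c$. Integrating the carrier equation gives $\psi(t)=\Phi(t)\sigma(a)$, and hence $g=G\sigma(a)$.

Suppose $Gv=0$. Then $\Phi(t)v\equiv0$, and differentiation gives $f(x(t))Ee^{S(t-a)}v\equiv0$ on the window. By Assumption 1 and continuity, $f(x(t))\neq0$ on some open subinterval. The analytic function $Ee^{S(t-a)}v$ vanishes there, and therefore everywhere. Thus $\ker G\subset\mathcal U\subset\ker\Pi$.

Finally, $G^\dagger g-\sigma(a)=(G^\dagger G-I)\sigma(a)$ belongs to $\ker G$, so it is annihilated by $\Pi$. $\square$

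Now consider a frame of agent $i$ that starts at $s$, and a neighbor $j$. Let $G_\ell$ and $g_\ell$ be computed from $x_j$ on the $\ell$th window. The observer is

$$
v_\ell=e^{S_a(d-a_\ell)}\Pi G_\ell^\dagger g_\ell,\qquad
\hat\xi_j^i=\begin{cases}v_1,&\|v_1-v_2\|\le\|v_2-v_3\|,\\ v_3,&\text{otherwise.}\end{cases}\tag{3}
$$

**Lemma 3.2.** *Under Assumptions 1 and 3, whatever $t_j$ is and whatever input agent $j$ applies in its action intervals, there is $r\in(s,d)$ such that*

$$\hat\xi_j^i=e^{S_ad}\,\bar z_j(r).\tag{4}$$

*Proof:* Call a window *clean* if it meets no action interval of agent $j$. By Lemma 3.1, a clean window gives $v_\ell=e^{S_ad}\bar z_j(r)$ for every $r$ in that window.

The action intervals of agent $j$ are open, have length $h$, and are separated by gaps of length $5h$. Hence at most one of them meets $(s,d)$, which has length $5h$. There are three cases.

If the first and third windows are clean, both possible outputs of (3) satisfy (4).

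If the first window is not clean, the action interval ends before $s+2h$. The other two windows are then clean, and $v_2=v_3$. Rule (3) selects $v_1$ only if $v_1=v_2$, so its output equals $v_3$.

If the third window is not clean, the action interval starts after $s+3h$. The first two windows are then clean, and $v_1=v_2$. Rule (3) selects $v_1$. $\square$

**Remark 3.1.** Lemma 3.1 is a version of the dead-beat observer in [6]. Lemma 3.2 is what eliminates the small gain condition. The neighbor's input decides which past value is read, but it causes no error in that value.

**Remark 3.2.** Rule (3) does not rely on an exact equality test. Suppose each clean window gives $v_\ell$ with an error of at most $\epsilon$. In the last two cases of the proof, the two clean estimates differ by at most $2\epsilon$. The corrupted estimate is selected only if it lies within $2\epsilon$ of $v_2$. Thus (4) holds with an error of at most $3\epsilon$, however large the neighbor's input is.

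## IV. Asynchronous Consensus

This section studies the iteration that Lemma 3.2 makes possible. Let $y_i$, $i\in\mathcal V$, be right-continuous signals that are constant on $(-\infty,t_i+T)$ and change only at the *updates* $u=t_i+kT$, $k\ge1$. The new value $y_i(u)$ is computed from the list

$$Y_i(u)=\big(y_i(u^-);\ y_j(r_{ij}),\ j\in\mathcal N_i\big),\qquad u-T<r_{ij}<u.\tag{5}$$

The reading times $r_{ij}$ are arbitrary and may differ at every update.

The first lemma is of a classical type [9], [10]. We prove it in the form needed here and allow $\mathcal N_i$ to change between updates.

**Lemma 4.1.** *Let $y_i(u)$ be the arithmetic mean of $Y_i(u)$. Suppose there is an integer $N\geq2$ such that, for every $t\ge\bar t$, the links used by the updates in $(t+T,t+NT]$ contain a spanning tree. Then there is $y_*$ such that*

$$\|y_i(t)-y_*\|\le C_1e^{-\lambda_1t}\max_{j,l}\|y_j(0)-y_l(0)\|,\qquad t\ge0,$$

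*where $C_1,\lambda_1>0$ depend only on $n,N,T,\bar t$. For a fixed graph satisfying Assumption 2, the hypothesis holds with $N=2$, and $y_*\in\operatorname{conv}\{y_l(0):l\in\mathcal R\}$.*

*Proof:* By taking inner products with an arbitrary unit vector, we may assume that the signals are scalar. Let $\overline y(t)$ and $\underline y(t)$ be the largest and smallest values taken by any signal on $[t-T,t]$, and let $D=\overline y-\underline y$. An update averages values less than $T$ old. Hence $\overline y$ is nonincreasing and $\underline y$ is nondecreasing.

Fix $t\ge\bar t$. The gaps $\overline y(t)-y_i$ are nonnegative from time $t-T$ on. Every weight is at least $1/n$, so the gap after an update is at least $1/n$ times the gap of each member of the list. The same holds for the gaps $y_i-\underline y(t)$. Put $\tau_k=t+kNT$, $c_k=\tfrac12n^{-(2N+1)k}D(t)$, and

$$\mathcal L_k=\{i:\overline y(t)-y_i(\tau_k)\ge c_k\},\qquad \mathcal H_k=\{i:y_i(\tau_k)-\underline y(t)\ge c_k\}.$$

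Then $\mathcal L_0\cup\mathcal H_0=\mathcal V$.

Each agent makes $N$ updates in $(\tau_k,\tau_{k+1}]$. An agent $j\in\mathcal L_k$ therefore keeps a gap of at least $n^{-N}c_k$ throughout $[\tau_k,\tau_{k+1}]$, and $\mathcal L_k\subset\mathcal L_{k+1}$. If agent $i$ reads such a $j$ at an update in $(\tau_k+T,\tau_{k+1}]$, its gap at $\tau_{k+1}$ is at least $n^{-2N-1}c_k$. Thus $i\in\mathcal L_{k+1}$. The same statements hold for $\mathcal H_k$.

The root of the spanning tree for this period belongs to $\mathcal L_k$ or $\mathcal H_k$. The set containing it either equals $\mathcal V$ or gains an element. Since $|\mathcal L_0|+|\mathcal H_0|\ge n$, one of $\mathcal L_{n-1}$ and $\mathcal H_{n-1}$ equals $\mathcal V$. The corresponding gaps are all at least $c_{n-1}/n$ on $[\tau_{n-1},\tau_{n-1}+T]$. Consequently,

$$D(t+nNT)\le\Big(1-\tfrac12n^{-(2N+1)n}\Big)D(t).\tag{6}$$

The nested intervals $[\underline y(t),\overline y(t)]$ thus shrink exponentially to a point, which gives the estimate.

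For a fixed graph, every link is used in $(t+T,t+2T]$. The roots read only roots, so their values stay in the convex hull of their initial values. $\square$

The second iteration terminates in finite time. It uses the following rule on a totally ordered set.

**MinMax rule.** At its $k$th update, an agent takes the minimum of its list if $\lfloor\log_2k\rfloor$ is even, and the maximum otherwise.

**Lemma 4.2.** *Under Assumption 2 and the MinMax rule, there is $l\in\mathcal R$ such that $y_i(t)=y_l(0)$ for all $i\in\mathcal V$ and all*

$$t\ge t^*:=9(2nT+\bar t).$$

*Proof:* Every update returns a member of its list. So a bound satisfied by all signals on an interval of length $T$ remains valid forever. The same is true for the roots alone, because they read only roots.

Let $\Theta=2nT+\bar t$, and let $\nu$ be the smallest even integer with $2^\nu T>\Theta$. Then $\nu\geq2$ and $2^\nu T\le4\Theta$. Put $a=\bar t+2^\nu T$ and $b=\bar t+2^{\nu+1}T$. An update in $[a,a+2nT]$ has index $k\in[2^\nu,2^{\nu+1})$, so it takes a minimum. An update in $[b,b+2nT]$ has index $k\in[2^{\nu+1},2^{\nu+2})$, so it takes a maximum. Also, $a+2nT<b$ and $b+2nT\le t^*$.

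All signals are nonincreasing on $[a,a+2nT]$. Let $\mu=\min_{l\in\mathcal R}y_l(a+T)$. The roots satisfy $y_l\succeq\mu$ on $[a,a+T]$, and hence for all $t\ge a$.

Suppose $y_j\preceq\mu$ on $[c,a+2nT]$, where $a\le c\le a+2(n-1)T$, and let $j\in\mathcal N_i$. Agent $i$ has an update in $(c+T,c+2T]$, which reads $y_j$ after time $c$. Hence $y_i\preceq\mu$ on $[c+2T,a+2nT]$.

Apply this along paths of length at most $n-1$ from the minimizing root, starting with $c=a+T$. All signals then satisfy $y_i\preceq\mu$ on $[a+(2n-1)T,a+2nT]$, and therefore forever after. In particular, the roots equal $\mu$ from then on.

On $[b,b+2nT]$ all signals are nondecreasing. The same propagation argument, with the order reversed and $c=b$, gives $y_i\succeq\mu$ on $[b+2(n-1)T,b+2nT]$. All signals thus equal $\mu$ on this interval, and they remain equal to $\mu$. Since roots copy only roots, $\mu$ is the initial value of a root. $\square$

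Agents without a common time origin can apply this rule only if the order is preserved by the free motion. Such an order exists for the unstable block.

**Lemma 4.3.** *There is a total order $\prec$ on the state space of $S_+$ such that $v\prec w$ implies $e^{S_+t}v\prec e^{S_+t}w$ for all $t\in\mathbb R$.*

*Proof:* Let $P=P^{\mathsf T}>0$ solve $PS_++S_+^{\mathsf T}P=I$. For $v\ne0$, the function $\theta\mapsto\|P^{1/2}e^{-S_+\theta}v\|$ decreases strictly from $\infty$ to $0$. Let $\vartheta(v)$ be the point where it equals $1$, and put $\pi(v)=e^{-S_+\vartheta(v)}v$.

The map $v\mapsto(\vartheta(v),\pi(v))$ is injective. Order the nonzero vectors lexicographically by their images, and let $0$ be the least element. This order is invariant because

$$\vartheta(e^{S_+t}v)=\vartheta(v)+t,\qquad \pi(e^{S_+t}v)=\pi(v).\qquad\square$$

**Remark 4.1.** Following a minimum phase by a maximum phase is the idea of [11]. Here the phases overwrite a single variable, since an agent can display nothing but its state. The ellipsoidal cross-section in Lemma 4.3 is the one used in the topological classification of linear flows [12].

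**Remark 4.2.** The two iterations complement each other. A harmonic oscillator admits no invariant total order, because half a period exchanges $v$ and $-v$. However, the modes of $S_0$ grow at most polynomially, so averaging is fast enough for them.

## V. Synchronization of a Frequency Modulated MAS

We now assemble the controller. At the decision time $d$ of its $k$th frame, agent $i$ forms the list consisting of $\xi_i(d)$ and the estimates $\hat\xi_j^i$, $j\in\mathcal N_i$, from (3). It computes a target $\xi_i^\star$ as follows.

- The $S_+$ component is chosen from the $S_+$ components of the list by the MinMax rule, with the order of Lemma 4.3.
- The $S_0$ component is the arithmetic mean of the $S_0$ components of the list.

On the action interval $(d,d+h)$ it applies

$$\chi_i(t)=B_a^{\mathsf T}e^{-S_a^{\mathsf T}(t-d)}W_h^{-1}\big(\xi_i^\star-\xi_i(d)\big),\qquad W_h=\int_0^he^{-S_ar}B_aB_a^{\mathsf T}e^{-S_a^{\mathsf T}r}dr.\tag{7}$$

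The matrix $W_h$ is invertible because $(S_a,B_a)$ is controllable. The design uses only $h$ and the agent model.

**Theorem 5.1.** *Consider the MAS (1) under Assumption 1, with $n\ge2$ and $S$ not Hurwitz. Admissible controllers satisfying (P1) and (P2) exist if and only if Assumptions 2 and 3 hold.*

*When they hold, the controller (3), (7) solves the problem for every $h>0$ and all starting times $t_i$. More precisely, for every initial state there is $\sigma_*\in\mathbb R^p$ such that*

$$\|\sigma_i(t)-e^{St}\sigma_*\|+\|\chi_i(t)\|\le Ce^{-\lambda t}\max_{j,l}\|\sigma_j(0)-\sigma_l(0)\|\tag{8}$$

*for all $i\in\mathcal V$ and $t\ge0$. The constants $C,\lambda>0$ depend only on $S,B,h,n,\bar t$. Moreover, $\sigma_*^+=\sigma_l^+(0)$ for some root $l$, and $\sigma_*^0\in\operatorname{conv}\{\sigma_l^0(0):l\in\mathcal R\}$.*

*Proof:* We first prove sufficiency. Each action is determined by earlier data, and a bounded interval contains finitely many decision times. By Assumption 1, the closed-loop solution is therefore uniquely defined on $[0,\infty)$.

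Consider an action interval $(d,u)$ of agent $i$, where $u=d+h$. By (7),

$$e^{-S_ah}\xi_i(u)=\xi_i(d)+\int_0^he^{-S_ar}B_a\chi_i(d+r)\,dr=\xi_i^\star .$$

Hence $\bar z_i(u)=e^{-S_ad}\xi_i^\star$.

We have $\xi_i(d)=e^{S_ad}\bar z_i(u^-)$. By Lemma 3.2, the list formed by agent $i$ is therefore $e^{S_ad}$ times a list (5) for the signals $y_j=\bar z_j$. The mean commutes with $e^{S_0d}$. By Lemma 4.3, the minimum and maximum commute with $e^{S_+d}$. Thus the components $\bar z_i^0$ follow the iteration of Lemma 4.1, and the components $\bar z_i^+$ follow that of Lemma 4.2.

Let $\sigma_*^0$ and $\sigma_*^+$ be the limits given by these lemmas. They lie in the sets stated in the theorem. Put

$$z_*=\operatorname{col}(\sigma_*^+,\sigma_*^0),\qquad \delta=\max_{j,l}\|\sigma_j(0)-\sigma_l(0)\|,\qquad e_i(t)=e^{S_at}\big(\bar z_i(t)-z_*\big).$$

The $S_+$ component of $e_i(t)$ vanishes for $t\ge t^*$. Before that time it is at most $e^{\|S_+\|t^*}\delta$ in norm, because $\bar z_i^+(t)$ and $\sigma_*^+$ are both among the initial values. The $S_0$ component is bounded by $\|e^{S_0t}\|C_1e^{-\lambda_1t}\delta$, and $\|e^{S_0t}\|$ grows at most polynomially. Hence

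$$\|e_i(t)\|\le C_2e^{-\lambda_1t/2}\delta,\tag{9}$$

where $C_2$ depends only on $S,h,n,\bar t$.

Next,

$$\xi_i^\star-\xi_i(d)=e^{-S_ah}e_i(d+h)-e_i(d).$$

By (7), the input $\chi_i$ obeys a bound of the form (9). The difference $\xi_i(t)-e^{S_at}z_*$ equals $e_i(t)$ outside the action intervals. Inside one, it equals

$$e_i(t)+\int_d^te^{S_a(t-r)}B_a\chi_i(r)\,dr.$$

So this difference also obeys a bound of the form (9).

Finally, take $\sigma_*^-=\sigma_1^-(0)$. The difference $\sigma_i^-(t)-e^{S_-t}\sigma_*^-$ is the state of a system with the Hurwitz matrix $S_-$, input $\chi_i$, and initial norm at most $\delta$. It is therefore bounded by a constant times $\delta$ times a decaying exponential. This proves (8). Property (P1) follows, and (P2) is the case $\delta=0$.

We now prove necessity. Suppose admissible controllers satisfy (P1) and (P2), and fix the initial carriers. Let *experiment $v$* be the solution with $\sigma_i(0)=v$ for all $i$. By (P2), all inputs vanish in every such experiment.

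If $(S,B)$ is not stabilizable, there is $w\ne0$ with $w^*S=sw^*$, $w^*B=0$, and $\operatorname{Re}s\ge0$. Then

$$w^*\big(\sigma_1(t)-\sigma_2(t)\big)=e^{st}w^*\big(\sigma_1(0)-\sigma_2(0)\big),$$

which contradicts (P1) for a suitable initial state.

If $(E,S)$ is not detectable, there is $v\in\mathcal U$ with $e^{St}v\not\to0$. Experiments $v$ and $0$ generate the same carriers. Start agent 1 from $v$ and all other agents from $0$. Along the free motion from this state, each controller sees exactly what it sees in one of the two experiments, so it returns zero. The free motion is therefore the closed-loop solution. It has $\sigma_1-\sigma_2=e^{St}v$, contradicting (P1).

If there is no spanning tree, the graph has two distinct strongly connected components that receive no signal from outside. Choose $v$ with $e^{St}v\not\to0$. Start one of these components from $v$ and all other agents from $0$. The two components behave as in experiments $v$ and $0$, respectively, again contradicting (P1). $\square$

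**Remark 5.1.** The sufficiency proof uses Assumption 1 only along the closed-loop trajectory. In that form it follows from the conditions in [1] that $\underline\alpha\le\|x_i(t)\|\le\bar\alpha$ with $\underline\alpha>0$ and that $f(x)\ne0$ for $x\ne0$. The two Hurwitz conditions in [1, Theorem V.1] imply Assumption 3. Theorem 5.1 thus has weaker hypotheses and a stronger conclusion. It obtains them with a hybrid controller in place of the continuous one in [1].

**Remark 5.2.** The gain in (7) is fixed. The frame counter is needed only when $S_+$ is present, and otherwise the controller is periodic in local time. An agent need not measure $\sigma_i$, because its own windows are always clean and Lemma 3.1 applies to its own carrier. Unmodulated output coupling is covered by taking $q=1$, $f=1$, and $f_o=0$, since a receiver can integrate the output it receives.

**Corollary 5.1.** *Suppose Assumptions 1 and 3 hold and $S$ has no eigenvalue with positive real part. Let the links vary with time, and let each agent use in each frame the neighbors received throughout $(s,d)$. Suppose there is $\tau$ such that, for every $t$, the links present throughout some subinterval of $[t,t+\tau]$ of length $2T$ contain a spanning tree. Then (8) holds, with constants that also depend on $\tau$.*

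*Proof:* Let $t\ge\bar t$. A link present on $[c,c+2T]\subset[t,t+\tau]$ is present throughout a frame of its receiver that ends in $(c+T,c+2T]$. Hence Lemma 4.1 applies with $N=\lceil\tau/T\rceil$. Lemma 4.2 is not needed, and the rest of the sufficiency proof is unchanged. $\square$

**Remark 5.3.** If the agents do share a clock, they can multiply their lists by $e^{-S_ad}$ and apply the MinMax rule to the whole vector in lexicographic order. Lemma 4.2 then gives $\chi_i(t)=0$ and $\xi_i(t)=\xi_j(t)$ for all $t\ge t^*$. For controllable and observable agents one may also take $\Pi=I$ and $S_a=S$. The full states then coincide after a time that is linear in $n$ and independent of the initial states.

**Remark 5.4.** Suppose $S_+$ is absent, $S_0$ is semisimple, and clean windows have errors of at most $\epsilon$. By Remark 3.2 and the boundedness of $e^{S_0t}$ on $\mathbb R$, each update is perturbed by $O(\epsilon)$. A period of length $nNT$ contains $n^2N$ updates, so (6) holds with an added term $O(\epsilon)$. The asymptotic disagreement is therefore $O(\epsilon)$.

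## VI. Examples

**Example 6.1.** Both examples of [1] have

$$S=\begin{bmatrix}0&\varsigma\\-\varsigma&0\end{bmatrix},\qquad B=\begin{bmatrix}1\\1\end{bmatrix},\qquad E=\begin{bmatrix}e&0\end{bmatrix},$$

with $\varsigma,e>0$, so Assumption 3 holds. The sinusoidal carrier has $\|f(x(t))\|=\|x(0)\|$ and satisfies Assumption 1 whenever $x(0)\ne0$.

The Hindmarsh–Rose carrier is

$$\dot v=2\omega+3v^2-v^3+w-c,\qquad \dot w=\omega(1-5v^2-w),\qquad \dot c=0.005\big(4(v+1.5)-c\big).$$

The first entry of $f$ equals $2$, so $f$ never vanishes. For $V=(v^2+w^2+c^2)/2$, the terms of $\dot V$ of degree above two in $(v,w,c)$ satisfy

$$-v^4+3v^3-5\omega v^2w\le\tfrac92v^2+\tfrac{25}2\omega^2w^2 .$$

Hence $\dot V\le\kappa(1+\omega^2)(1+V)$ for a constant $\kappa$, and Assumption 1 holds for every initial carrier. Both networks are therefore synchronized globally on every graph with a spanning tree.

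**Example 6.2.** Consider linear chirps, generated by

$$S=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\1\end{bmatrix},\qquad E=\begin{bmatrix}1&0\end{bmatrix}.$$

Theorem 5.1 applies on every graph with a spanning tree. We show that [1, Theorem V.1] does not apply even to two agents with $a_{12}=a_{21}=1$.

In the notation of [1], that theorem requires $A_\zeta=S-2BM$ to be Hurwitz, and its hypotheses imply

$$8\|PB\|\,\|A\|\,\|M\|\,\|LU\|\,\|Q(W\otimes BM)\|<1.\tag{10}$$

Here $P(S-K_oE)+(S-K_oE)^{\mathsf T}P=-I$ and $QA_\zeta+A_\zeta^{\mathsf T}Q=-2I$. For this graph, $\|A\|=1$ and $\|LU\|\|W\|=2$.

The $(2,2)$ entry of the first equation gives $P_{12}=-1/2$, so $\|PB\|\ge1/2$. Write $M=[m_1\ \ m_2]$, where $m_1,m_2>0$ because $A_\zeta$ is Hurwitz. The second equation gives

$$Q_{12}=\frac1{2m_1},\qquad Q_{22}=\frac{1+Q_{12}}{2m_2}>\frac1{4m_1m_2}.$$

Since $\|Q(W\otimes BM)\|=\|W\|\|QB\|\|M\|$, the left side of (10) is at least $8\|M\|^2Q_{22}>4$. No choice of $M$ and $K_o$ is feasible.

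The last example shows that a change of architecture was needed. Consider the directed ring $\mathcal N_i=\{i-1\}$, with indices modulo 4, and

$$S=\begin{bmatrix}0&1\\0&1\end{bmatrix},\qquad B=\begin{bmatrix}0\\1\end{bmatrix},\qquad E=\begin{bmatrix}-\zeta&1\end{bmatrix}.\tag{11}$$

For $\zeta\neq0,1$, these agents are controllable and observable, so Theorem 5.1 applies. Suppose instead that each agent receives $E\sigma_{i-1}$ without modulation and uses the same linear controller, of any order:

$$\dot\eta_i=F\eta_i+F_1\sigma_i+F_2E\sigma_{i-1},\qquad \chi_i=H\eta_i+H_1\sigma_i+H_2E\sigma_{i-1}.\tag{12}$$

Write $X_i=\operatorname{col}(\sigma_i,\eta_i)$.

**Proposition 6.1.** *There is $\epsilon_0\in(0,1)$ such that, for $0<|\zeta-1|<\epsilon_0$, no controller (12) has both of the following properties:*

*(a) $X_i-X_j\to0$ for all $i,j$ and all initial states;*

*(b) some closed-loop solution has the free motion $\sigma_i(t)=e^t\operatorname{col}(1,1)$ for all $i$.*

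*Proof:* Let $\zeta>0$ and suppose that (a) and (b) hold. The closed loop is $\dot X_i=\mathcal AX_i+\mathcal B\mathcal CX_{i-1}$, where $\mathcal C=[E\ \ 0]$. Put

$$\alpha(s)=\det(sI-\mathcal A),\qquad \beta(s)=\mathcal C\operatorname{adj}(sI-\mathcal A)\mathcal B.$$

The discrete Fourier transform splits the ring into the matrices $\mathcal A+\mu\mathcal B\mathcal C$ with $\mu^4=1$. Their characteristic polynomials are $\alpha-\mu\beta$.

By (a), the three polynomials with $\mu\ne1$ are Hurwitz. Hence $\alpha$ and $\beta$ have no common zero in $\operatorname{Re}s>0$, and the meromorphic function $R=\beta/\alpha$ omits the values $-1$ and $\pm\sqrt{-1}$ there.

By (b), the average of the $X_i$ has a component $e^t$. Thus $1$ is an eigenvalue of $\mathcal A+\mathcal B\mathcal C$, and $R(1)=1$.

By (11), the first row of $\zeta I-\mathcal A$ equals $-\mathcal C$, and the first entry of $\mathcal B$ is zero. Since $(\zeta I-\mathcal A)\operatorname{adj}(\zeta I-\mathcal A)=\alpha(\zeta)I$, we get $\beta(\zeta)=0$. Thus $R(\zeta)=0$.

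Montel's theorem [13] states that the meromorphic functions on a domain that omit three fixed values form a normal family. Such a family is equicontinuous at each point in the spherical metric. The equalities $R(1)=1$ and $R(\zeta)=0$ therefore force $|\zeta-1|\ge\epsilon_0$, for a constant $\epsilon_0>0$ independent of the controller. $\square$

This argument follows the function-theoretic approach to gain margins and simultaneous stabilization [14], [15]. For a single loop, periodic compensation is known to overcome related limitations [16].

## VII. Conclusions

A frequency modulated MAS can be synchronized without disturbing its common motions exactly when the agents are stabilizable and detectable and the graph contains a spanning tree. One controller achieves this globally and exponentially on all such graphs, with arbitrary starting times and no small gain condition.

Some quantitative questions remain. Without a common clock, the rate guaranteed by (6) for the imaginary-axis modes is very small for large $n$. Exponentially unstable modes have been treated only for fixed graphs and exact measurements. The effect of channel noise on the estimator (2), which depends on the conditioning of $G$, has not been analyzed.
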